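\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\SSP}{SSP}
\DeclareMathOperator{\TSTAB}{TSTAB}
\DeclareMathOperator{\HSTAB}{HSTAB}

\title{Colouring t-perfect graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is t-perfect if its stable set polytope is cut out of the unit cube by the edge and odd cycle inequalities. Chudnovsky, Cook, Davies, Oum, and Tan proved that such graphs are $199053$-colourable, and Novakovi\'c and Weltge refined their argument to reach $130$. We give a short, self-contained proof that $74$ colours suffice. The bulk of both earlier proofs is a construction of induced cycles with prescribed parities, which we obtain from a single ordering argument. It follows that h-perfect graphs with clique number $\omega$ are $(\omega+71)$-colourable.
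\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph. A set of vertices is \emph{stable} if it spans no edge, and is a \emph{clique} if every two of its members are adjacent. The \emph{chromatic number} $\chi(G)$ is the least number of stable sets with union $V(G)$, and the \emph{clique number} $\omega(G)$ is the maximum size of a clique.

The \emph{stable set polytope} $\SSP(G)$ consists of all convex combinations of incidence vectors of stable sets. Writing $x(U)=\sum_{v\in U}x_v$, each of its points $x$ obeys the following constraints:
\begin{enumerate}[label=(\alph*)]
\item $0\le x_v\le 1$ for each vertex $v$;
\item $x_u+x_v\le 1$ for each edge $uv$;
\item $x(K)\le 1$ for each clique $K$;
\item $x(V(C))\le (|V(C)|-1)/2$ for each odd cycle $C$.
\end{enumerate}
The graphs for which (a) and (c) describe $\SSP(G)$ are the perfect graphs; see Chv\'atal~\cite{Chvatal}. The same paper considers the polytope $\TSTAB(G)$ given by (a), (b), and (d), and $G$ is called \emph{t-perfect} when $\SSP(G)=\TSTAB(G)$.

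Examples of Laurent and Seymour~\cite[p.~1207]{Schrijver} and of Benchetrit~\cite{Benchetrit} show that a t-perfect graph may need four colours. Shepherd~\cite{Shepherd} raised the question of whether any fixed number of colours is enough. Chudnovsky, Cook, Davies, Oum, and Tan~\cite{CCDOT} answered it with the bound $199053$. The purpose of this paper is to give a simple proof of their theorem, which also lowers the constant.

\begin{theorem}\label{thm:main}
If $G$ is t-perfect, then $\chi(G)\le 74$.
\end{theorem}

The polytope given by (a), (c), and (d) is denoted by $\HSTAB(G)$, and $G$ is \emph{h-perfect} when $\SSP(G)=\HSTAB(G)$. As in~\cite{CCDOT}, the result extends to this larger class.

\begin{theorem}\label{thm:hperfect}
If $G$ is h-perfect, then $\chi(G)\le\omega(G)+71$.
\end{theorem}

\subsection{Prior work}

Before~\cite{CCDOT}, constant bounds were available only for subclasses. For example, three colours suffice for graphs all of whose subgraphs are t-perfect~\cite{GS}, and for t-perfect graphs with no induced claw~\cite{BS} or no induced five-vertex path~\cite{BF}. Schrijver~\cite[Chapter~68]{Schrijver} surveys the classical theory.

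The proof in~\cite{CCDOT} adapts methods from the study of $\chi$-boundedness, in particular from the work of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS} on long odd holes. Its central construction loses a constant factor of the chromatic number at each step. Novakovi\'c and Weltge~\cite{NW} made this loss additive and obtained the bounds $130$ and $\omega(G)+127$, which to our knowledge were the best known.

\subsection{Our approach}

We keep the outline of~\cite{CCDOT}. Deleting a few stable sets destroys all short odd cycles. If the chromatic number is still large, then some level of a breadth-first search contains an \emph{arithmetic rope}: roughly, an induced cycle made of five segments whose parities can be chosen independently. The rope and the earlier levels together contain an obstruction to t-perfection. The first and last of these steps are short, and nearly all the work in~\cite{CCDOT,NW} goes into the rope. It is this part that we replace.

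A rope is built one segment at a time, heading into a remaining set of large chromatic number, and the difficulty is to preserve a way back to the start. To this end, both earlier proofs carry through their induction a set of vertices that covers the remaining set. At each step they run a new breadth-first search and split the cover into three classes, according to whether and with which parity it attaches to the search. Attached and unattached classes call for different paths, and the cover must then be pruned.

Our induction has no cover and no such classes. We explore the graph one vertex at a time, and record for each vertex $v$ the moment when the exploration first comes \emph{within distance two} of $v$. This gives an induced path to $v$, and we colour $v$ by the parity of that path. Among the vertices at which this colouring fails, take a component of largest chromatic number. Its earliest vertex is reached by paths of both parities. Except at their ends, these paths stay at distance at least three from the whole component, so they cannot touch any neighbour of it that we may want to use later. This is Lemma~\ref{lem:parity}.

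The idea of taking an edge that precedes a component comes from~\cite{CSSS,CCDOT}, and an ordering by two-edge paths through the cover occurs in one case of~\cite[Lemma~4.4]{CCDOT}. The new point is that allowing arbitrary two-edge paths treats all vertices at once. The other ingredients are credited where they appear, and all of them are proved here.

\subsection{Organisation}

Section~\ref{sec:prelim} contains notation and three elementary facts. Section~\ref{sec:reduce} reduces both theorems to graphs without short odd cycles. We construct ropes in Section~\ref{sec:ropes} and finish the proof in Section~\ref{sec:wheel}. Section~\ref{sec:conclusion} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $X$ we abbreviate $\chi(G[X])$ to $\chi(X)$, and we call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected. The \emph{components} of $X$ are its maximal connected subsets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We write $N(X)$ for the set of vertices with a neighbour in $X$, $d_G$ for distance in $G$, and $N_G^r[v]$ for the set of vertices $u$ with $d_G(u,v)\le r$. A path is \emph{odd} or \emph{even} according to its number of edges.

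\begin{lemma}[Folklore]\label{lem:hereditary}
Both t-perfection and h-perfection pass to induced subgraphs.
\end{lemma}

\begin{proof}
Let $F$ be an induced subgraph of a t-perfect graph $G$, and extend $x\in\TSTAB(F)$ by zeros. Then (a) and (b) hold in $G$. So does (d), since an odd cycle that leaves $F$ consists of a vertex of value zero and a path with a perfect matching. Thus $x$ is a convex combination of incidence vectors of stable sets of $G$, and those with positive coefficient lie in $F$. The same argument applies to $\HSTAB$.
\end{proof}

The \emph{odd girth} of $G$ is the minimum length of an odd cycle, or $\infty$ if $G$ is bipartite. The \emph{levels} around a vertex $v$ are the sets $L_i=\{u:d_G(u,v)=i\}$. The ends of an edge lie in equal or consecutive levels. An edge inside $L_i$ gives a closed walk of length $2i+1$, so $L_i$ is stable whenever the odd girth exceeds $2i+1$.

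\begin{lemma}[Folklore]\label{lem:level}
If $G$ has odd girth at least $7$ and $\chi(G)\ge3$, then there are connected sets $L$ and $M$ such that $\chi(L)\ge\chi(G)/2$ and every vertex of $L$ is at distance exactly $3$ from $M$.
\end{lemma}

\begin{proof}
Take the levels around a vertex in a component of largest chromatic number. Using one palette for the even levels and another for the odd levels shows that $\chi(L_k)\ge\chi(G)/2$ for some $k$. As $L_0,L_1,L_2$ are stable, $k\ge3$. Let $L$ be a component of $L_k$ of largest chromatic number, and let $M=L_0\cup\dots\cup L_{k-3}$.
\end{proof}

\begin{lemma}[Novakovi\'c and Weltge~\cite{NW}]\label{lem:ball}
If $G$ has odd girth at least $15$, $v\in V(G)$, and $Z\subseteq V(G)$ has $\chi(Z)\ge3$, then $\chi(Z\setminus N_G^6[v])\ge\chi(Z)-1$.
\end{lemma}

\begin{proof}
The levels $L_0,\dots,L_6$ around $v$ are stable, so $N_G^6[v]$ is $2$-colourable and $Z\setminus N_G^6[v]$ is non-empty. Extend an optimal colouring of this set by giving an old colour to $L_1\cup L_3\cup L_5$ and a new colour to $L_0\cup L_2\cup L_4\cup L_6$.
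\end{proof}

\section{Reducing to large odd girth}\label{sec:reduce}

Sections~\ref{sec:ropes} and~\ref{sec:wheel} establish the following special case.

\begin{theorem}\label{thm:technical}
If $G$ is t-perfect and has odd girth at least $15$, then $\chi(G)\le68$.
\end{theorem}

The passage to the general case is the one used in~\cite{CCDOT}. The first part of the next lemma is due to Sbihi and Uhry~\cite{SU} and Marcus~\cite{Marcus}, and the second to Seb\H{o} (see~\cite{BS}).

\begin{lemma}\label{lem:reduce}
Let $G$ be a graph and $\ell$ a positive integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is t-perfect with odd girth at least $2\ell+1$, then some stable set meets every cycle of length $2\ell+1$.
\item If $G$ is h-perfect with $\omega(G)\ge3$, then some stable set meets every maximum clique.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the vector with all entries $\ell/(2\ell+1)$ lies in $\TSTAB(G)=\SSP(G)$ and satisfies (d) with equality for every cycle of length $2\ell+1$. Write it as a convex combination of incidence vectors of stable sets. Any of these with positive coefficient satisfies the same equalities, and so meets all these cycles. For (ii), argue in the same way with (c) and the vector with all entries $1/\omega(G)$.
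\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hperfect} assuming Theorem~\ref{thm:technical}]
By Lemma~\ref{lem:hereditary}, we may apply Lemma~\ref{lem:reduce} repeatedly. If $G$ is t-perfect, then part (i) with $\ell=1,\dots,6$ gives six stable sets whose deletion leaves odd girth at least $15$. Hence $\chi(G)\le6+68=74$. If $G$ is also triangle-free, then we can start with $\ell=2$, and $\chi(G)\le73$.

Now let $G$ be h-perfect; we may assume that $\omega(G)\ge2$. By part (ii), deleting at most $\omega(G)-2$ stable sets leaves a triangle-free h-perfect graph. This graph is t-perfect, as its clique inequalities are among (a) and (b). Hence $\chi(G)\le\omega(G)-2+73$.
\end{proof}

\section{Arithmetic ropes}\label{sec:ropes}

The following notion is from~\cite{CCDOT}. For $r\ge2$, an \emph{$r$-arithmetic rope} of $G$ consists of vertices $q_1,\dots,q_r$ and, for each $i$ modulo $r$, an odd and an even path from $q_i$ to $q_{i+1}$, such that
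\begin{itemize}
\item whichever of the two paths is selected for each $i$, their concatenation is an induced cycle, and
\item $d_G(q_i,q_j)\ge5$ whenever $i\ne j$.
\end{itemize}

\begin{theorem}\label{thm:rope}
Let $r\ge2$ and let $G$ have odd girth at least $15$. Every induced subgraph $J$ with $\chi(J)\ge6r+5$ contains an $r$-arithmetic rope of $G$.
\end{theorem}

Fix $G$ and $J$ for the rest of this section. \emph{All sets, paths, neighbourhoods, and distances are taken in $J$, unless they carry the subscript $G$.} Distances in $J$ are at least those in $G$.

A \emph{frontier} is a triple $(q,X,Y)$ in which $X$ is connected, $q\in X$, $Y\subseteq X$, and $d_G(q,Y)\ge5$. Here $q$ will be the current end of the rope, $X$ the region through which it may continue, and $Y$ the set whose chromatic number we keep large.

\begin{lemma}\label{lem:parity}
Let $(q,X,Y)$ be a frontier with $\chi(Y)\ge3$. Then there are a connected set $Z\subseteq Y$ with $\chi(Z)\ge\chi(Y)-2$, a vertex $v\in Z$, and an odd and an even induced path from $q$ to $v$ in $X\cup N(Y)$, with the following property. On each path, every vertex except the last three lies in $X$ and is at distance at least $3$ from $Z$.
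\end{lemma}

\begin{proof}
List $X$ as $m_1=q,m_2,\dots,m_n$, so that each vertex after the first has an earlier neighbour. For $v\in Y$, let $\tau(v)$ be the least $i$ such that $m_i$ is within distance $2$ of $v$. Then $\tau(v)>1$, so $m_{\tau(v)}$ has an earlier neighbour and is therefore at distance exactly $2$ from $v$. Since the second level around any vertex is stable, adjacent vertices of $Y$ have different values of $\tau$.

Form $P_v$ from an induced path from $q$ to $m_{\tau(v)}$ in $\{m_1,\dots,m_{\tau(v)}\}$ by appending a two-edge path to $v$. All but its last three vertices are at distance at least $3$ from $v$, so $P_v$ is an induced path. It lies in $X\cup N(Y)$.

Colour each $v\in Y$ by the parity of $P_v$, and call $v$ \emph{bad} if it has a neighbour $u\in Y$ of the same colour with $\tau(u)<\tau(v)$. The other vertices of $Y$ are properly $2$-coloured, so the set of bad vertices has a component $Z$ with $\chi(Z)\ge\chi(Y)-2$. Choose $v\in Z$ with $\tau(v)$ minimum, and let $u$ witness that $v$ is bad.

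We take $P_v$ and $P_uv$, which have different parities. On each, every vertex except the last three is some $m_i$ with $i<\tau(v)$, and so is at distance at least $3$ from $Z$. In particular, every vertex of $P_u-u$ is at distance at least $2$ from $v$, so $P_uv$ is an induced path too.
\end{proof}

The penultimate vertices of these two paths may have neighbours in $Z$ other than $v$. Moving the common end by at most two steps deals with this and gives the next frontier.

\begin{lemma}\label{lem:step}
Let $(q,X,Y)$ be a frontier with $\chi(Y)\ge5$. Then there are a frontier $(q',X',Y')$ with $X'\subseteq Y$ and $\chi(Y')\ge\chi(Y)-3$, and an odd and an even induced path from $q$ to $q'$ in $X\cup N(Y)$, such that for each of these paths $Q$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V(Q)\setminus\{q'\}$ is anticomplete to $(X'\cup N(Y'))\setminus\{q'\}$, and
\item every vertex of $V(Q)\setminus X$ is at distance at least $5$ from $Y'$.
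\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$, $v$, and the paths $P=q\cdots a'av$ and $P'=q\cdots b'bv$ from Lemma~\ref{lem:parity}. The vertices preceding $a'$ and $b'$ are at distance at least $3$ from $Z$. Hence $a'$ and $b'$ are at distance at least $2$ from $Z$, and $a,b\notin Z$.

By Lemma~\ref{lem:ball}, $Z\setminus N_G^6[v]$ has a component $Y'$ with $\chi(Y')\ge\chi(Y)-3$. Let $R$ be an induced path in $Z$ from $v$ to a vertex of $Y'$, and let $q'$ be its last vertex adjacent to $a$ or $b$; by symmetry, say to $a$. Let $X'$ consist of $Y'$ and the part of $R$ from $q'$ onwards. As $q'$ is within distance $2$ of $v$, the triple $(q',X',Y')$ is a frontier.

Our first path is $P$ with $v$ replaced by $q'$. If $q'$ is adjacent to $b$, our second path is $P'$ with $v$ replaced by $q'$. Otherwise $a\ne b$ and $q'\ne v$. As there are no triangles, $q'$ then has no neighbour on $P'$, and the only neighbours of $a$ on $P'$ are $v$ and possibly $b'$. In this case our second path follows $P'$ up to the first neighbour of $a$ and ends with $a,q'$. In either case the two paths are induced and have the parities of $P$ and $P'$.

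Let $p\ne q'$ be a vertex of one of them. If $p\notin\{a',b',a,b,v\}$, then $p$ lies in $X$ and is at distance at least $3$ from $Z\supseteq X'$, so it violates neither (i) nor (ii). Otherwise $p$ is within distance $2$ of $v$, and so at distance at least $5$ from $Y'$. It only remains to see that $p$ is neither equal nor adjacent to a vertex of $R$ beyond $q'$. This holds for $a',b'$ by their distance from $Z$, for $a,b$ by the choice of $q'$, and for $p=v\ne q'$ because $R$ is induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rope}]
Apply Lemma~\ref{lem:level} to $J$, obtaining $L$ and $M$ with $\chi(L)\ge3r+3$. Let $q_1$ and $y_1$ be the second and third vertices of a three-edge path from $L$ to $M$. Put $X_1=L\cup\{q_1\}$ and $Y_1=L\setminus N_G^6[q_1]$. Then $(q_1,X_1,Y_1)$ is a frontier, and $\chi(Y_1)\ge3r+2$ by Lemma~\ref{lem:ball}.

We can therefore apply Lemma~\ref{lem:step} $r$ times. This gives frontiers $(q_i,X_i,Y_i)$ for $i\le r+1$ with
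\[
X_1\supseteq Y_1\supseteq X_2\supseteq Y_2\supseteq\dots\supseteq X_{r+1}\supseteq Y_{r+1}\ne\varnothing,
\]
and paths of both parities from $q_i$ to $q_{i+1}$ for $i\le r$. For $i<j$ we have $q_j\in Y_i$, so $d_G(q_i,q_j)\ge5$.

Choose $z\in Y_{r+1}$, and let $x$ and $y$ be the second and third vertices of a three-edge path from $z$ to $M$. As $z\in Y_1$, the vertices $x$ and $q_1$ are distinct and non-adjacent. Fix an induced path $P$ from $q_{r+1}$ to $x$ in $X_{r+1}\cup\{x\}$, and an induced path $P^*$ from $x$ to $q_1$ with interior in $M\cup\{y,y_1\}$.

For each $i\le r$, let $Q_i$ be either of the two paths from $q_i$ to $q_{i+1}$. By Lemma~\ref{lem:step}(i) and downward induction on $i$, the concatenation $Q_i\cdots Q_rP$ is an induced path in $X_i\cup N(Y_i)$. We claim that every internal vertex $p$ of $Q_1\cdots Q_rP$ is at distance at least $2$ from $M\cup\{y,y_1\}$. This is clear if $p\in L$, since then $p$ is at distance $3$ from $M$. Otherwise $p\in V(Q_i)\setminus X_i$ for some $i$. Then $p$ has a neighbour in $Y_1$, so it is at distance at least $2$ from $M$ and at least $4$ from $q_1$. By Lemma~\ref{lem:step}(ii), it is also at distance at least $5$ from $z$. As $y_1$ is adjacent to $q_1$ and $y$ is within distance $2$ of $z$, the claim follows.

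Thus $Q_1\cdots Q_rPP^*$ is always an induced cycle. Appending $PP^*$ to both paths from $q_r$ to $q_{r+1}$ gives a rope on $q_1,\dots,q_r$.
\end{proof}

\section{Odd wheels}\label{sec:wheel}

An \emph{odd wheel} is an odd cycle together with a vertex adjacent to all its vertices. In~\cite{CCDOT}, the configuration below is excluded by contracting it to an odd wheel and invoking a theorem of Gerards and Shepherd~\cite{GS}. We instead apply the folklore counting argument for odd wheels directly to the uncontracted graph.

\begin{lemma}\label{lem:wheel}
Let $H$ be a connected bipartite induced subgraph of $G$ with bipartition $(A,B)$, and let $C$ be an induced cycle disjoint from $H$ and anticomplete to $B$. If three vertices of $C$ with neighbours in $A$ divide $C$ into three odd paths, then $G$ is not t-perfect.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hereditary}, we may assume that $V(G)=V(H)\cup V(C)$. The vertices of $C$ with neighbours in $A$ divide $C$ into paths, which we call \emph{sectors}. The number $k$ of odd sectors is odd and at least $3$. Orient $C$, and let $T$ consist of $B$ and, from each sector $c_0c_1\cdots c_\ell$, the internal vertices with odd index. Then $T$ is stable.

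Call an edge \emph{tight} if it has an end in $T$, and \emph{slack} otherwise. The slack edges are the edges between $A$ and $C$ and the last edge of each odd sector. Deleting them leaves $k+1$ connected \emph{pieces}: the graph $H$, and paths $C_1,\dots,C_k$ in cyclic order. Every slack edge joins different pieces, and each $C_j$ is joined by slack edges to $H$ and to $C_{j+1}$, where $C_{k+1}=C_1$.

Let $x$ equal $2/3$ on $T$ and $1/3$ elsewhere. Clearly (a) and (b) hold. An odd cycle $D$ has $2|V(D)\cap T|$ tight edges, and hence an odd number of slack edges. It cannot have just one, since slack edges join different pieces. So it has at least three, and
\[
2x(V(D))=\sum_{uv\in E(D)}(x_u+x_v)\le |V(D)|-3\cdot\tfrac13.
\]
Thus $x\in\TSTAB(G)$.

If $G$ is t-perfect, there is a random stable set $S$ containing each vertex $v$ with probability $x_v$. With probability one, $S$ contains exactly one end of each tight edge. So in each piece, $S$ contains either all or none of the vertices outside $T$. In the first case, which has probability $1/3$, call the piece \emph{occupied}. Two pieces joined by a slack edge are never both occupied. Hence no $C_j$ is occupied when $H$ is, and at most $(k-1)/2$ of them are occupied otherwise. Taking the expected number of occupied $C_j$ gives $\frac k3\le\frac23\cdot\frac{k-1}2$, which is false.
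\end{proof}

The final step, joining five vertices by a bipartite graph and keeping three on the same side, is taken from~\cite[Section~5]{CCDOT}.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Suppose that $\chi(G)\ge69$. Lemma~\ref{lem:level} gives $L$ and $M$ with $\chi(L)\ge35$. By Theorem~\ref{thm:rope}, $G[L]$ contains a $5$-arithmetic rope of $G$, say on $q_1,\dots,q_5$. Let $x_i$ and $y_i$ be the second and third vertices of a three-edge path from $q_i$ to $M$. The subgraph induced by $M$ and all the $x_i$ and $y_i$ is connected and disjoint from $L$, and among its vertices only the $x_i$ have neighbours in $L$. Since $d_G(q_i,q_j)\ge5$ for $i\ne j$, the $x_i$ are distinct and have degree one in this subgraph.

Inside it, take a minimal connected induced subgraph $F$ containing $x_1,\dots,x_5$. If $D$ is a cycle of $F$, then by minimality each vertex $p$ of $D$ separates some $x_i$ from $D-p$. Every shortest path in $F$ from this $x_i$ to $D$ ends at $p$, so different vertices $p$ give different indices $i$. Hence all cycles of $F$ have length at most $5$, and $F$ is bipartite.

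Choose three of the $x_i$ on the same side of $F$, and delete the other two to obtain a connected bipartite graph $H$. The three corresponding vertices $q_i$ divide the rope into three stretches, and we can select its paths so that each stretch is odd. The resulting induced cycle and $H$ contradict Lemma~\ref{lem:wheel}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

The proof of Theorem~\ref{thm:technical} uses t-perfection only to exclude the configuration of Lemma~\ref{lem:wheel}. It therefore shows that every graph with odd girth at least $15$ and chromatic number at least $69$ contains that configuration.

Our constant is $74=6+4\cdot17$. Six colours remove the short odd cycles, the two uses of Lemma~\ref{lem:level} each cost a factor of two, and a level of chromatic number greater than $17$ is enough for five segments of a rope. This method seems unlikely to decide Shepherd's question~\cite[8.14]{JT} of whether four colours always suffice. Seb\H{o} has conjectured that three colours suffice in the absence of triangles (see~\cite{BS}). We do not know the answer even to the following weaker question.

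\begin{problem}
Is there an integer $g$ such that every t-perfect graph of odd girth at least $g$ is $3$-colourable?
\end{problem}

\end{document}
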